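\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\R}{\mathbb R}
\newcommand{\B}{\mathbb B}
\newcommand{\Sp}{\mathbb S}
\newcommand{\D}{\mathrm D}
\newcommand{\V}{\mathrm V}
\newcommand{\K}{\mathcal K}
\newcommand{\conv}{\mathrm{conv}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{On the isodiametric inequality for bisections in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ca\~nete and Gonz\'alez Merino found the planar convex body of largest area which can be divided into two parts of diameter at most one, and asked for its counterpart in $\R^n$.

We show that, for every $n\geq2$, an explicit body of revolution is the unique convex body of largest volume which can be so divided by a hyperplane. For $n=2$ this is their theorem. For $n\geq3$ a curved cut can be better than every hyperplane, even for centrally symmetric bodies. We prove that the same body is nevertheless the unique maximizer among centrally symmetric bodies when arbitrary cuts are allowed.
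\end{abstract}

\maketitle

\section{Introduction}

Two hikers want to carry a piece of cheese up a mountain. They may cut it once, and neither of them is willing to take a part that is more than one foot across. If the cheese has to be convex, which shape should they buy in order to eat as much as possible? Does it help to cut along a curved surface?

Let $\K^n$, $n\geq 2$, be the family of compact convex sets in $\R^n$ with interior points, and write $\V$ for the volume and $\D$ for the diameter. Following \cite[\S7.1]{CG}, a \emph{bisection} of $K\in\K^n$ is a pair $(K_1,K_2)$ of closed sets such that
\begin{itemize}
\item[(i)] $K=K_1\cup K_2$,
\item[(ii)] $K_1\cap K_2$ is a topological $(n-1)$-ball which meets the boundary of $K$ exactly in its own boundary sphere.
\end{itemize}
If only (i) is required, we speak of a \emph{covering}. We set
\[
\D_B(K):=\inf\max\{\D(K_1),\D(K_2)\},
\]
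where $(K_1,K_2)$ runs over all bisections. We denote by $\D_H(K)$ the same infimum over the bisections given by a hyperplane through the interior of $K$. Thus $\D_B\leq\D_H$, and the two functionals agree in the plane \cite[Lemma~2.1]{CG}.

Miori, Peri and Segura Gomis \cite{MPS} solved the hikers' problem in the plane for straight cuts into parts of equal area. Both restrictions were removed in the main theorem of Ca\~nete and Gonz\'alez Merino, which is our starting point.

\begin{proposition}[{\cite[Th.~1.2]{CG}}]\label{prop:CG}
Every $K\in\K^2$ has area at most $2\arctan(3/4)\,\D_B(K)^2$. Up to similarities, the only extremal body is
\[
Q=\big\{(y,t)\in\R^2:|y|\leq 1/\sqrt5,\ (|y|+1/\sqrt5)^2+t^2\leq1\big\}.
\]
\end{proposition}

For $n\geq3$, those authors bound $\V(K)/\D_B(K)^n$ by the volume $\kappa_n$ of the unit ball and ask for the optimal bodies \cite[\S7.1]{CG}. They also point out that their reduction to straight cuts is no longer available, and propose studying bisections by hyperplanes. Optimal divisions of a given body have been investigated in \cite{CS} for symmetric planar bodies, and in \cite{CFM} for hyperplane cuts in $\R^n$. We know of no sharp version of Proposition~\ref{prop:CG} in any dimension $n\geq 3$.

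For $0<a\leq1/2$, consider the body of revolution
\[
Q_n(a):=\big\{(y,t)\in\R^{n-1}\times\R:|y|\leq a,\ (|y|+a)^2+t^2\leq1\big\}.
\]
Its volume is largest for a unique value $a=a_n$ (Lemma~\ref{lem:Q}). We put $Q_n:=Q_n(a_n)$ and
\[
\beta_n:=\V(Q_n)=\max_{0<a\leq1/2}\ 2(n-1)\kappa_{n-1}\int_0^a r^{n-2}\sqrt{1-(a+r)^2}\,dr .
\]
Our first result solves the problem for hyperplanes.

\begin{theorem}\label{th:H}
Let $K\in\K^n$. Then,
\begin{equation}\label{eq:H}
\frac{\V(K)}{\D_H(K)^n}\leq\beta_n,
\end{equation}
with equality if and only if $K$ is similar to $Q_n$.
\end{theorem}

\begin{remark}
One has $a_2=1/\sqrt5$, $Q_2=Q$ and $\beta_2=2\arctan(3/4)$, so the case $n=2$ is Proposition~\ref{prop:CG}. Numerically, $a_3\approx0.470$ and $\beta_3\approx0.827$. In particular, $Q_3$ is not obtained by rotating $Q$.
\end{remark}

As in \cite{CG}, the proof begins with a symmetrization, after which one must rule out bodies that are conical, rather than cylindrical, near the cut. In \cite{CG} this is done by a half-turn which sends the region gained by tilting a supporting line into the region lost. For $n\geq3$ such an inclusion does not suffice, because the region gained is farther from the axis and so carries more volume per unit area. We use instead Jensen's inequality for the level sets of the profile, together with a dilation argument.

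When $n\geq3$ it can happen that $\D_B(K)<\D_H(K)$, even if $K$ is centrally symmetric (Proposition~\ref{prop:example}). Our second result, which treats arbitrary bisections, therefore needs a different proof.

\begin{theorem}\label{th:sym}
Let $K\in\K^n$ be centrally symmetric. Then,
\begin{equation}\label{eq:sym}
\frac{\V(K)}{\D_B(K)^n}\leq\beta_n,
\end{equation}
with equality if and only if $K$ is similar to $Q_n$.
\end{theorem}

We deduce it from a statement in which $K$ need not be symmetric. Call a covering $(K_1,K_2)$ of $K$ \emph{antipodal} if, out of any two distinct parallel supporting hyperplanes of $K$, one meets $K_1$ and the other meets $K_2$.

\begin{theorem}\label{th:anti}
Let $(K_1,K_2)$ be an antipodal covering of $K\in\K^n$. Then,
\[
\V(K)\leq\beta_n\max\{\D(K_1),\D(K_2)\}^n,
\]
and equality implies that $K$ is similar to $Q_n$.
\end{theorem}

Here we decompose the sphere of directions into weighted arcs, each having its median at a normal direction where the two parts meet. The decomposition technique comes from Gromov's proof of the waist inequality \cite{Gr,Me}, and we use its version for odd maps given by Akopyan and Karasev \cite[\S4]{AK}.

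\begin{remark}
We do not prove \eqref{eq:sym} for arbitrary bisections of non-symmetric bodies when $n\geq3$. In that case we only know that the best constant lies in $[\beta_n,\sqrt2\,\beta_n)$, see Section~\ref{sec:other}.
\end{remark}

Section~\ref{sec:prop} collects some basic facts. Theorem~\ref{th:H} is proved in Section~\ref{sec:H}. Section~\ref{sec:needles} contains the decomposition of the sphere, which is used in Section~\ref{sec:sym} to prove Theorems~\ref{th:anti} and~\ref{th:sym}. Section~\ref{sec:other} compares $\D_B$ with $\D_H$ and discusses the remaining case.

\subsection*{Notation}
We write $\B^k$ for the unit ball of $\R^k$, $\V_k$ for $k$-dimensional volume, $\kappa_k=\V_k(\B^k)$, and $e_1,\dots,e_n$ for the standard basis. The orthogonal projection of $C$ onto a subspace $L$ is $C|L$. The support and radial functions of $K$ are $h_K$ and $\rho_K$. For the Brunn--Minkowski inequality, its equality case and the Blaschke selection theorem we refer to \cite{Sch}. Throughout,
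\[
m:=n-1,\qquad g(s):=\sqrt{1-s^2},\qquad d\mu(r):=m\,r^{m-1}\,dr\quad(r\geq0),
\]
and
\[
J(a,c):=\int_0^c g(a+r)\,d\mu(r),\qquad\text{so that}\qquad \V(Q_n(a))=2\kappa_mJ(a,a).
\]

\section{Properties of $Q_n$ and of minimizing bisections}\label{sec:prop}

\begin{lemma}\label{lem:Q}
The function $a\mapsto\V(Q_n(a))$ has a unique maximum point in $(0,1/2]$. Moreover, $\D_B(Q_n)\leq\D_H(Q_n)\leq1$.
\end{lemma}

\begin{proof}
We have $J(a,a)=a^m\int_0^1g(a(1+r))\,d\mu(r)$, and the integral is positive and concave in $a$. Hence $J(a,a)$ is strictly log-concave. It is also continuous and tends to $0$ with $a$, which gives the first claim.

If $(y,t),(y',t')\in Q_n$ and $t\geq t'\geq0$, then
\[
|y-y'|^2+(t-t')^2\leq(|y|+a_n)^2+t^2\leq1 .
\]
So the hyperplane $t=0$ cuts $Q_n$ into two parts of diameter at most one.
\end{proof}

Consequently, once \eqref{eq:H} and \eqref{eq:sym} are proved, $Q_n$ gives equality in both. The next lemma is needed for the converse.

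\begin{lemma}\label{lem:min}
Let $K\in\K^n$. The infimum defining $\D_H(K)$ is attained, and there is a covering $(K_1,K_2)$ of $K$ with $\max\{\D(K_1),\D(K_2)\}=\D_B(K)$.
\end{lemma}

\begin{proof}
Take a convergent minimizing sequence of hyperplanes. If its limit meets the interior of $K$, the two parts converge in the Hausdorff metric, and the limit hyperplane is minimizing. Otherwise one of the parts converges to $K$, so $\D_H(K)=\D(K)$ and every hyperplane through the interior is minimizing.

For the second claim, take a Hausdorff limit of a subsequence of a minimizing sequence of bisections.
\end{proof}

\section{The isodiametric inequality for hyperplanes}\label{sec:H}

We start with three one-dimensional lemmas. Put
\[
\gamma:=\sqrt{\frac{m+1}{m}},\qquad \alpha:=\frac1{2\gamma}<\frac12 .
\]
A triple $(p,a,c)$ with $0<p<a<c$ is \emph{balanced} if $\int_p^c(r-a)\,d\mu(r)=0$. This property is invariant under dilations. It means that the function
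\[
r\longmapsto r^m\Big(a-\frac m{m+1}\,r\Big)
\]
takes the same value at $p$ and at $c$. This function increases from $0$ on $[0,a]$, decreases afterwards, and vanishes at $\gamma^2a$. So, given $a<c$, a suitable $p$ exists exactly when $c<\gamma^2a$. It is then unique, depends smoothly on $c$, and tends to $a$ as $c\to a$.

\begin{lemma}\label{lem:bal}
Let $(p,a,c)$ be balanced, and write $c=a(1+x)$, $p=a(1-y)$. Then,
\[
x\leq y,\qquad \frac1x-\frac1y<m,\qquad \Big(\frac pc\Big)^m>(1-mx)^2 .
\]
\end{lemma}

\begin{proof}
The first inequality holds because the density of $\mu$ is non-decreasing. With $\xi=1-mx>0$ and $\eta=1+my$, the balance condition reads $(1+x)^m\xi=(1-y)^m\eta$. Hence
\[
\log\frac\eta\xi=m\log\frac{1+x}{1-y}\geq m\Big(x-\frac{x^2}2+y+\frac{y^2}2\Big)\geq m(x+y)=\eta-\xi .
\]
The inequality between the geometric and the logarithmic mean says that $\log(\eta/\xi)<(\eta-\xi)/\sqrt{\xi\eta}$. Therefore $\xi\eta<1$, that is, $y-x<mxy$. Finally, $(p/c)^m=\xi/\eta>\xi^2$.
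\end{proof}

\begin{lemma}\label{lem:large}
Let $(p,a,c)$ be balanced, with $a\geq\alpha$ and $c\leq1/2$. Then,
\[
J(a,c)+J(a,p)<2J(a,a).
\]
\end{lemma}

\begin{proof}
Fix $a$ and regard $p$ as a function of $c$. The left-hand side tends to $2J(a,a)$ as $c\to a$, so it suffices to show that its derivative is negative. The balance condition gives $(c-a)c^{m-1}=(p-a)p^{m-1}p'$. Hence that derivative equals
\[
m(c-a)c^{m-1}\left(\frac{g(a+c)}{c-a}-\frac{g(a+p)}{a-p}\right).
\]
In the notation of Lemma~\ref{lem:bal},
\[
\frac{g(a+c)^2}{(c-a)^2}-\frac{g(a+p)^2}{(a-p)^2}
=\Big(\frac1x+\frac1y\Big)\left(\frac{1-4a^2}{a^2}\Big(\frac1x-\frac1y\Big)-4\right).
\]
This is negative, since $0\leq 1/x-1/y<m$, and $a\geq\alpha$ gives $(1-4a^2)/a^2\leq4/m$.
\end{proof}

\begin{lemma}\label{lem:small}
Let $(p,a,c)$ be balanced, with $a<\alpha$ and $c\leq\gamma a$. Then,
\[
F(k):=J(ka,kc)+J(ka,kp)
\]
is non-decreasing on $[1,\alpha/a]$. If $c=\gamma a$, the same is true of
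\[
F(k)+\int_{kc}^{1/2}g(2r)\,d\mu(r).
\]
\end{lemma}

\begin{proof}
For $1\leq k<\alpha/a$ the triple $(kp,ka,kc)$ satisfies the same hypotheses, so it is enough to examine the derivatives at $k=1$. For $s\in\{p,c\}$, put
\[
X_s:=1-(a+s)^2>0,\qquad \delta_s:=\frac am\Big(a+\frac m{m+1}\,s\Big)\leq\frac{2a^2}m .
\]
Using $g(a+r)\geq\sqrt{X_s}$ for $r\leq s$, we get
\begin{equation}\label{eq:der}
\frac{d}{dk}\Big|_{k=1}J(ka,ks)=ms^mg(a+s)-a\int_0^s\frac{a+r}{g(a+r)}\,d\mu(r)\geq ms^m\,\frac{X_s-\delta_s}{\sqrt{X_s}} .
\end{equation}
Let $v:=1-4\gamma^2a^2>0$. Since
\[
X_p\geq X_c\geq1-2a^2-2\gamma^2a^2=v+\frac{2a^2}m,
\]
we have $X_s-\delta_s\geq v$ for both values of $s$. This proves the first claim.

Now let $c=\gamma a$. Then $v=g(2c)^2$, and $x=\gamma-1$ satisfies $x(2+x)=1/m$, so that $mx\leq1/2$. By Lemma~\ref{lem:bal}, $p^m\geq c^m/4$ and $p\leq a(1-x)$. The latter gives
\[
X_p-X_c\geq a^2\big((2+x)^2-(2-x)^2\big)=8a^2x,\qquad
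\delta_p\leq\frac{a^2(2-x)}m\leq4a^2x .
\]
Therefore $(X_p-\delta_p)^2/X_p\geq X_p-2\delta_p\geq X_c$. From \eqref{eq:der} and the arithmetic-geometric mean inequality,
\[
F'(1)\geq mc^m\left(\frac v{\sqrt{X_c}}+\frac{\sqrt{X_c}}4\right)\geq mc^m\sqrt v=mc^mg(2c).
\]
The integral in the statement has derivative $-mc^mg(2c)$ at $k=1$, and the second claim follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:H}]
By Lemma~\ref{lem:min}, we may assume that $\D_H(K)=1$, and that the hyperplane $t=0$ meets the interior of $K$ and cuts it into two parts of diameter at most one. Let $K(t):=\{y\in\R^m:(y,t)\in K\}$. On the interval where $K(t)\neq\emptyset$, consider the profile of the Schwarz symmetral,
\[
\varphi(t):=\big(\V_m(K(t))/\kappa_m\big)^{1/m},
\]
which is concave and continuous. If $tt'\geq0$, then $K(t)-K(t')\subset g(t-t')\B^m$, and the Brunn--Minkowski inequality gives
\begin{equation}\label{eq:BM}
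\varphi(t)+\varphi(t')\leq g(t-t').
\end{equation}
Put $a:=\varphi(0)$ and $b:=\max\varphi$, so that $0<a\leq b\leq1/2$. For $0\leq r\leq b$, write $\{\varphi\geq r\}=[t_-(r),t_+(r)]$. By Fubini's theorem, and by \eqref{eq:BM} with $t'=0$,
\begin{equation}\label{eq:levels}
\V(K)=\kappa_m\int_0^b(t_+-t_-)\,d\mu,\qquad |t_\pm(r)|\leq g(a+r).
\end{equation}

\emph{Suppose first that $b>a$.} We will show that $\V(K)<\beta_n$. After a reflection, $\varphi$ attains its maximum at a positive point. By concavity $\varphi(t)<a$ for $t<0$. Hence $t_-(a)=0$, and $t_-(r)\geq0$ for $r\geq a$. Thus \eqref{eq:BM} gives
\begin{equation}\label{eq:top}
t_+(r)-t_-(r)\leq g(2r)\qquad\text{for }a\leq r\leq b.
\end{equation}
Let $c:=\min\{b,\gamma a\}$, and choose $p$ so that $(p,a,c)$ is balanced. The function $t_-$ is convex and vanishes at $a$, so Jensen's inequality yields $\int_p^ct_-\,d\mu\geq0$. We bound $t_+$ on $[0,c]$ and $-t_-$ on $[0,p]$ by \eqref{eq:levels}, and use \eqref{eq:top} on $[c,b]$. This gives
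\begin{equation}\label{eq:key}
\frac{\V(K)}{\kappa_m}\leq J(a,c)+J(a,p)+\int_c^bg(2r)\,d\mu(r).
\end{equation}

If $a\geq\alpha$, then $\gamma a\geq1/2$, so $c=b$. Lemma~\ref{lem:large} then gives $\V(K)<2\kappa_mJ(a,a)\leq\beta_n$.

If $a<\alpha$, let $k=\alpha/a$. Then $kc\leq1/2$, with equality when $c=\gamma a$. The right-hand side of \eqref{eq:key} is at most $F(k)$. This follows from the first part of Lemma~\ref{lem:small} if $c=b$, and from the second part if $c=\gamma a$. Applying Lemma~\ref{lem:large} to $(kp,\alpha,kc)$, we obtain $\V(K)<2\kappa_mJ(\alpha,\alpha)\leq\beta_n$.

\emph{Suppose now that $b=a$.} Then \eqref{eq:levels} gives $\V(K)\leq2\kappa_mJ(a,a)\leq\beta_n$, which completes the proof of \eqref{eq:H}.

If equality holds, then $b=a=a_n$, and $t_\pm(r)=\pm g(a+r)$ for $0<r<a$. For $t=t_\pm(r)$ we have $\varphi(t)\geq r$ and $g(t)=a+r$, so \eqref{eq:BM} is an equality for $t'=0$. Therefore $K(t)-K(0)=(a+r)\B^m$, and $K(t)$ is homothetic to $-K(0)$. It follows that $K(0)$ is a ball of radius $a$, which we may take centered at the origin, and then $K(t)=r\B^m$. Thus $K$ contains all the discs $r\B^m\times\{\pm g(a+r)\}$, $0<r<a$. Their closed convex hull is $Q_n$, and since the volumes agree, $K=Q_n$.
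\end{proof}

\section{A decomposition of the sphere}\label{sec:needles}

Let $\mathcal P$ be the compact metrizable space of probability measures on $\Sp^{n-1}$ with the weak topology, and let $\sigma\in\mathcal P$ be the uniform measure. Let $\lambda$ be the distribution of the latitude under $\sigma$, that is, the probability on $I:=[-\pi/2,\pi/2]$ with density
\[
\ell(t):=\frac{m\kappa_m}{n\kappa_n}\cos^{n-2}t .
\]
By a \emph{needle} we mean the image $\nu$ of $\lambda$ under a map
\[
t\longmapsto\cos\psi(t)\,z+\sin\psi(t)\,e,
\]
where $z,e$ are orthonormal and $\psi:I\to I$ is non-decreasing and $1$-Lipschitz, with $\psi(0)=0$. The support of $\nu$ is an arc, possibly a point, and $z$ is the unique median of $\nu$ on this arc. So $z=z(\nu)$ is determined by $\nu$. By the Arzel\`a--Ascoli theorem, the triples $(z,e,\psi)$ form a compact space. Hence the needles form a compact subset of $\mathcal P$, on which $z(\nu)$ is continuous.

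A \emph{cell} will be a set $C$ of positive volume obtained by intersecting $\B^n$ with a closed convex cone. We write $\nu_C$ for the normalized restriction of $\sigma$ to $C\cap\Sp^{n-1}$. The next lemma is a form of the one-dimensional L\'evy--Gromov comparison.

\begin{lemma}\label{lem:limit}
Let $n\geq3$, and let $C_k$ be cells converging in the Hausdorff metric to a set of dimension at most two. If $\nu_{C_k}\to\nu$, then $\nu$ is a needle.
\end{lemma}

\begin{proof}
The uniform probabilities on the $C_k$ converge to the law $\hat\nu$ of $ru$, where $u$ has law $\nu$, and $r$ is independent of $u$ with density $nr^{n-1}$ on $[0,1]$. We use the following consequence of Borell's theory of $1/n$-concave measures \cite{Bo1,Bo2}. A weak limit of uniform probabilities on convex bodies in $\R^n$ has convex support, and if this support has dimension $d$, with $0<d<n$, then the limit has a density $h^{n-d}$ on it, with $h$ concave.

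If $d=1$, then $h$ vanishes at the origin, which must therefore be an endpoint of the support. So $\nu$ is a point mass, which is a needle with $\psi=0$.

If $d=2$, the support is a convex circular sector, and $h$ is homogeneous of degree one by the product form of $\hat\nu$. Again the origin is not a relative interior point. Thus $\nu$ lives on an arc of length at most $\pi$, where it has a density $\omega(\theta)$ proportional to $h^{n-2}$. Let $\theta_0$ be an interior point of the arc. Being concave and homogeneous, $h$ has a linear majorant touching it at $\theta_0$. Hence there are $A>0$ and $\theta_1$ such that the arc lies in $\theta_1+I$ and
\[
\omega(\theta)\leq A\,\ell(\theta-\theta_1),\qquad\text{with equality at }\theta=\theta_0 .
\]
Let $\Omega,\Lambda$ be the distribution functions of $\omega,\ell$. Put $t_0=\theta_0-\theta_1$, and define $t$ by $\Lambda(t)=\Omega(\theta_0)$. Then
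\[
\Lambda(t)\leq A\,\Lambda(t_0),\qquad 1-\Lambda(t)\leq A\,(1-\Lambda(t_0)).
\]
Since $\ell$ is log-concave, $\ell/\Lambda$ is non-increasing and $\ell/(1-\Lambda)$ is non-decreasing. If $t_0\leq t$, the first inequality gives
\[
\omega(\theta_0)=A\,\ell(t_0)\geq\Lambda(t)\,\frac{\ell(t_0)}{\Lambda(t_0)}\geq\ell(t).
\]
If $t_0\geq t$, the second one gives the same conclusion. So the map $\psi=\Omega^{-1}\circ\Lambda$, which sends $\lambda$ to $\nu$, satisfies $0<\psi'\leq1$. It remains to measure angles from $\psi(0)$.
\end{proof}

The following is a variant of the partition constructed in \cite[\S4]{AK}, with medians as centers. We include the proof because we need this particular choice of center.

\begin{proposition}\label{prop:needles}
Let $f:\Sp^{n-1}\to\R$ be odd and continuous. There is a probability measure $\Pi$ on $\mathcal P$, whose support consists of needles $\nu$ with $f(z(\nu))=0$, such that $\sigma=\int\nu\,d\Pi(\nu)$.
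\end{proposition}

\begin{proof}
For $n=2$, take the two half-circles centered at a pair of opposite zeros of $f$. Let $n\geq3$. By Tietze's theorem, $\nu\mapsto f(z(\nu))$ extends to a continuous function $\Phi$ on $\mathcal P$. Taking its odd part, we may assume that $\Phi$ changes sign when the measure is reflected in the origin.

\emph{Step 1: finite partitions.} Let $L_0,L_1,\dots$ run periodically through all three-dimensional coordinate subspaces. Fix $N\geq 1$, let $T$ be the set of words $w$ in the letters $+,-$ of length $|w|<N$, and consider the closed manifold
\[
X:=\Sp^1\times\prod_{w\in T}(\Sp^{n-1}\cap L_{|w|})
\]
of dimension $1+2|T|$, where $\Sp^1$ is the unit circle in the span of $e_1,e_2$. A point $(v,(v_w))\in X$ determines the sets
\[
C_\emptyset:=\{x\in\B^n:\langle x,v\rangle\geq0\},\qquad C_{w\pm}:=\{x\in C_w:\pm\langle x,v_w\rangle\geq0\}.
\]
For $|w|=N$, let $\phi_w:=\V(C_w)\,\Phi(\nu_{C_w})$, understood as $0$ if $\V(C_w)=0$. For $w\in T$, let $\phi_w:=\phi_{w+}+\phi_{w-}$. We obtain a continuous map
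\[
G:=\Big(\phi_\emptyset,\ \big(\V(C_{w+})-\V(C_{w-}),\ \phi_{w+}-\phi_{w-}\big)_{w\in T}\Big):X\longrightarrow\R^{1+2|T|}.
\]

For $w\in T$, let $\tau_w$ be the involution of $X$ which negates $v_w$ and exchanges the vectors of the two subtrees below $w$. Let $\iota$ negate $v$ and all the $v_w$. The group $\Gamma$ which they generate is the product of $\mathbb Z_2$ with the automorphism group of the binary tree, and has order $2^{|T|+1}$. It acts freely. Indeed, an element involving $\iota$ negates $v$, while a non-trivial tree automorphism negates $v_w$ for a shortest word $w$ whose children it exchanges.

On the target, let $\tau_w$ negate the pair indexed by $w$ and exchange the pairs of the two subtrees below $w$. Let $\iota$ negate the first coordinate and the second entry of every pair. Then $G$ is equivariant, and so is
\[
G_0:=\Big(\langle v,e_1\rangle,\ \big(\langle v,e_2\rangle\,v_w^1,\ v_w^2\big)_{w\in T}\Big),
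\]
where $v_w^1,v_w^2,v_w^3$ are the coordinates of $v_w$ in $L_{|w|}$. The map $G_0$ has exactly $2^{|T|+1}$ zeros, all non-degenerate, and they form one orbit. Equivariant maps are the sections of a vector bundle of rank $\dim X$ over the closed manifold $X/\Gamma$, and $G_0$ shows that its Euler number modulo $2$ is non-zero. Therefore $G$ has a zero.

At such a zero, every cut halves the volume and $\Phi(\nu_{C_w})=0$ whenever $|w|=N$. The $2^{N+1}$ cells $\pm C_w$, $|w|=N$, tile $\B^n$ and have equal volumes. If $\Pi_N$ is the uniform probability on the measures $\nu_{\pm C_w}$, then $\sigma=\int\nu\,d\Pi_N(\nu)$.

\emph{Step 2: the cells are thin.} Let $w\in T$ and $L=L_{|w|}$, and let $M$ be the largest $(n-3)$-volume of a section of $C_w$ parallel to $L^\perp$ (with $M=1$ if $n=3$). The Rogers--Shephard inequality \cite{RS} states that $M\,\V_3(C_w|L)\leq\binom n3\V(C_w)$. On the other hand, $\V(C_w)/2=\V(C_{w\pm})\leq M\,\V_3(C_{w\pm}|L)$. Thus
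\[
\V_3(C_{w\pm}|L)\geq\varepsilon\,\V_3(C_w|L),\qquad \varepsilon:=\frac12\binom n3^{-1}.
\]
As $v_w\in L$, the two projections $C_{w\pm}|L$ do not overlap, so each has volume at most $(1-\varepsilon)\V_3(C_w|L)$. Hence the volumes of all three-dimensional coordinate projections of the final cells tend to $0$, uniformly, as $N\to\infty$. Every Hausdorff limit of such cells therefore has dimension at most two.

\emph{Step 3: the limit.} Let $\Pi$ be a weak limit of a subsequence of $\Pi_N$. Then $\sigma=\int\nu\,d\Pi(\nu)$. Each $\nu$ in the support of $\Pi$ is a limit of measures $\nu_{C_k}$, where the $C_k$ are final cells of partitions with $N\to\infty$. We may assume that the $C_k$ converge. By Step~2 and Lemma~\ref{lem:limit}, $\nu$ is a needle, and $f(z(\nu))=\Phi(\nu)=0$.
\end{proof}

\section{The centrally symmetric case}\label{sec:sym}

We first estimate the volume carried by a single needle. For $0\leq t\leq\pi/2$, let $\varrho(t)$ be the value of $\rho_{Q_n}$ at the unit vectors making an angle $t$ with $e_n^\perp$.

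\begin{lemma}\label{lem:one}
Let $S\in\K^n$ with $S=-S$, and let $\nu$ be the needle given by $(z,e,\psi)$. Suppose that some $q\in S$ satisfies
\begin{equation}\label{eq:q}
\langle q,z\rangle=h_S(z)\qquad\text{and}\qquad |x+q|\leq1\quad\text{for all }x\in S.
\end{equation}
Then, $\kappa_n\int\rho_S^n\,d\nu\leq\beta_n$. If equality holds, then $h_S(z)=a_n$ and
\[
\rho_S(\cos t\,z+\sin t\,e)=\varrho(|t|)\qquad\text{for all }t\in I.
\]
\end{lemma}

\begin{proof}
Put $a=\langle q,z\rangle>0$ and $s=\langle q,e\rangle$. Reversing the needle if necessary, we may assume that $s\geq0$. Write $(a,s)=d(\cos\theta_0,\sin\theta_0)$ with $0\leq\theta_0<\pi/2$. Taking $x=q$ in \eqref{eq:q} gives $d\leq1/2$. In the plane spanned by $z,e$, with coordinates $(x,y)$, the part of $S$ where $x\geq0$ is contained in
\[
R:=\{(x,y):0\leq x\leq a,\ (x+a)^2+(y+s)^2\leq1\}.
\]
For $\theta\in I$, the radial function of $R$ is $\rho_R(\theta)=\min\{a/\cos\theta,\,r(\theta)\}$, where $r(\theta)$ is the positive root of
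\[
r^2+2rd\cos(\theta-\theta_0)+d^2=1 .
\]
Note that $r(\theta)\geq1-d\geq d$, and that $r$ is strictly increasing in $|\theta-\theta_0|$.

We claim that $\rho_R$ increases strictly as $\theta$ moves away from $0$ in either direction. On $[-\pi/2,0]$ and on $[\theta_0,\pi/2]$, both functions in the minimum do so. On $[0,\theta_0]$ we have $a/\cos\theta\leq d\leq r(\theta)$, so $\rho_R=a/\cos\theta$ there. This proves the claim.

Since $\psi(t)$ lies between $0$ and $t$, we get
\[
\kappa_n\int\rho_S^n\,d\nu\leq\kappa_n\int_I\rho_R(\psi(t))^n\,d\lambda(t)\leq\kappa_n\int_I\rho_R(t)^n\,d\lambda(t).
\]
By polar coordinates, the last expression equals
\[
m\kappa_m\int_Rx^{m-1}\,dx\,dy=2\kappa_mJ(a,a)\leq\beta_n .
\]

Equality forces $a=a_n$, $\psi(t)=t$, and $\rho_S=\rho_R$ on the whole half-circle. Then $\rho_S(\pm e)=g(a)\mp s$, and the symmetry of $S$ gives $s=0$. Hence $\rho_R(t)=\varrho(|t|)$.
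\end{proof}

The claim in this proof, for $a=a_n$ and $s=0$, also shows that $\varrho$ is increasing.

\begin{proof}[Proof of Theorem~\ref{th:anti}]
Assume that $\max\{\D(K_1),\D(K_2)\}=1$, and let $S:=(K-K)/2$. By the Brunn--Minkowski inequality, $\V(K)\leq\V(S)$, with equality only if $K$ is a translate of $S$.

Let $U$ be the closed set of those $u\in\Sp^{n-1}$ for which the face of $K$ with outer normal $u$ meets $K_1$, and the face with outer normal $-u$ meets $K_2$. The covering is antipodal, so $U\cup(-U)=\Sp^{n-1}$. Hence the odd continuous function
\[
f(u):=\mathrm{dist}(u,U)-\mathrm{dist}(u,-U)
\]
vanishes exactly on $U\cap(-U)$.

Let $f(z)=0$. Then each of the faces with normals $\pm z$ meets both $K_1$ and $K_2$. Being connected, these faces contain points $q_\pm\in K_1\cap K_2$, and such points are within distance one of every point of $K$. The point $q:=(q_+-q_-)/2\in S$ satisfies \eqref{eq:q}, because $\langle q,z\rangle=h_S(z)$ and, for $x,y\in K$,
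\[
\Big|\frac{x-y}2+q\Big|\leq\frac{|x-q_-|+|q_+-y|}2\leq1 .
\]
So Lemma~\ref{lem:one} applies to every needle in the support of the measure $\Pi$ of Proposition~\ref{prop:needles}, and
\[
\V(K)\leq\V(S)=\kappa_n\int\rho_S^n\,d\sigma=\int\Big(\kappa_n\int\rho_S^n\,d\nu\Big)\,d\Pi(\nu)\leq\beta_n .
\]

Suppose that $\V(K)=\beta_n$. Then $K$ is a translate of $S$ and, by continuity, equality holds in Lemma~\ref{lem:one} for every needle in the support of $\Pi$. Fix one of them, and rotate so that its vector $e$ is $e_n$. Then $\pm g(a_n)e_n\in S$.

Now take any needle in the support, with data $(z,e,\psi)$ and point $q$. From $|q\pm g(a_n)e_n|\leq1$ we get
\[
|q|^2+2g(a_n)\,|\langle q,e_n\rangle|\leq a_n^2 .
\]
As $\langle q,z\rangle=a_n$, this forces $q=a_nz$ and $z\perp e_n$. Thus, for $t\in I$, the vector $u=\cos t\,z+\sin t\,e$ makes an angle at most $|t|$ with $e_n^\perp$, and so $\rho_S(u)=\varrho(|t|)\geq\rho_{Q_n}(u)$. These vectors $u$ are dense in $\Sp^{n-1}$, because $\sigma=\int\nu\,d\Pi(\nu)$. Hence $Q_n\subset S$, and the equality of volumes gives $S=Q_n$.
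\end{proof}

It remains to see that, for symmetric bodies, every covering can be replaced by an antipodal one. This is a substitute for the planar fact that some minimizing chord passes through the center \cite{MPS,CS}.

\begin{lemma}\label{lem:recolor}
Let $K\in\K^n$ with $K=-K$, and let $(K_1,K_2)$ be a covering of $K$ by sets of diameter at most one. Then, there is a closed set $L$ with $K=L\cup(-L)$ and $\D(L)\leq1$.
\end{lemma}

\begin{proof}
Put $N_i:=K_i\cap(-K_i)$, which is contained in $\frac12\B^n$, and
\[
L:=\big(K_1\cap(-K_2)\big)\cup N_1\cup N_2 .
\]
Clearly $K=L\cup(-L)$. Let $x\in N_1$ and $y\in K$. If $y$ lies in $K_1$ or in $-K_1$, then $|x-y|\leq1$, since $x$ lies in both sets. Otherwise $y\in N_2$, and $|x-y|\leq|x|+|y|\leq1$. The same holds for $x\in N_2$. All the other points of $L$ belong to $K_1$, so $\D(L)\leq1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:sym}]
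Assume that $K=-K$ and $\D_B(K)=1$. By Lemmas~\ref{lem:min} and~\ref{lem:recolor}, $K$ has a covering $(L,-L)$ with $\D(L)\leq1$. A supporting hyperplane meets $L$ if and only if the opposite one meets $-L$, so this covering is antipodal. The result follows from Theorem~\ref{th:anti} and Lemma~\ref{lem:Q}.
\end{proof}

\section{Other bisections}\label{sec:other}

The identity $\D_B=\D_H$ of \cite[Lemma~2.1]{CG} fails in every dimension above two.

\begin{proposition}\label{prop:example}
Let $n\geq3$ and $K=\conv\big(\frac12\B^n\cup\{\pm\frac59e_1,\dots,\pm\frac59e_n\}\big)$. Then, $\D_B(K)\leq1<\D_H(K)$.
\end{proposition}

\begin{proof}
The part of the sphere $|x|=1/2$ visible from $\pm\frac59e_i$ is the cap where $\pm x_i\geq\frac9{10}|x|$. These $2n$ caps are disjoint, so $K$ is the union of $\frac12\B^n$ and the convex hulls of each cap with its apex. Let
\[
K_1:=\{x\in K:\max_ix_i+\min_ix_i\geq0\},\qquad K_2:=-K_1 .
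\]
The set where $\max_ix_i+\min_ix_i=0$ is the graph of a continuous positively homogeneous function on $(1,\dots,1)^\perp$. By radial rescaling, $(K_1,K_2)$ is therefore a bisection.

The set $K_1$ contains the convex hulls corresponding to the sign $+$ and misses the others. So it lies in the convex hull of $K_1\cap\frac12\B^n$ and the points $\frac59e_i$, whose mutual distances are less than one. Every $x\in K_1$ satisfies $x_i\geq-|x|/\sqrt2$. Hence, for $x\in K_1\cap\frac12\B^n$,
\[
\Big|x-\frac59e_i\Big|^2\leq\frac14+\frac{25}{81}+\frac5{9\sqrt2}<1 .
\]
This proves that $\D_B(K)\leq1$.

For any hyperplane and a suitable unit normal $v$ of it, one of the two parts contains $\{x\in K:\langle x,v\rangle\geq0\}$. Choose $i$ with $v_i^2\leq1/3$. That part contains one of the points $p=\pm\frac59e_i$. It also contains a point $x\in v^\perp$ with $|x|=1/2$ and $\langle x,p\rangle=-\frac5{18}\sqrt{1-v_i^2}$. Therefore
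\[
\D_H(K)^2\geq\frac14+\frac{25}{81}+\frac59\sqrt{\frac23}>1 .\qedhere
\]
\end{proof}

For an arbitrary $K\in\K^n$, the classical isodiametric inequality applied to each part gives $\V(K)\leq2^{1-n}\kappa_n\D_B(K)^n$. On the other hand, $g(1/2+r)^2>2(1/4-r^2)$ for $0\leq r<1/2$, so that $\beta_n\geq\V(Q_n(1/2))>\sqrt2\cdot2^{-n}\kappa_n$. Hence
\[
\beta_n\leq\sup_{K\in\K^n}\frac{\V(K)}{\D_B(K)^n}<\sqrt2\,\beta_n .
\]
By our three theorems, a body with quotient larger than $\beta_n$ would have to be non-symmetric, and its nearly minimizing bisections could be neither flat nor antipodal. We expect that there is no such body.

\begin{conjecture}
Inequality \eqref{eq:sym} holds for every $K\in\K^n$, with equality if and only if $K$ is similar to $Q_n$.
\end{conjecture}

\end{document}
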